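\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Theorem of Iterates]{A short proof of the Theorem of Iterates\\
for hypoelliptic operators of principal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
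F\"urd\"os and Schindl proved the Theorem of Iterates for hypoelliptic operators of principal
type with analytic coefficients, in the Roumieu and Beurling classes of any weight function with
$\omega(t^2)=O(\omega(Ht))$. Their proof rests on a microlocal estimate of Baouendi and
M\'etivier and on the wavefront set for weight matrices. We give a short proof which needs
neither. It derives the theorem from the classical subelliptic estimate by counting the terms
produced by the product rule.
\end{abstract}

\maketitle

\section{Introduction}

The Problem of Iterates asks whether bounds on the powers $P^ku$ of a differential operator force
bounds of the same kind on all derivatives of $u$; see \cite{BCR} for a survey. For elliptic
operators the answer is positive in the analytic class \cite{Komatsu,KN} and in many other
classes. For a non-elliptic operator with analytic coefficients it is negative in every Gevrey
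class of order $s>1$, by a theorem of M\'etivier \cite{Metivier}. F\"urd\"os and Schindl \cite{FS}
found that it becomes positive again in suitable larger classes, if the operator is hypoelliptic
and of principal type. The purpose of this note is to give a simple proof of their theorem.

To state it, let $U\subseteq\R^n$ be open and let
$P=\sum_{\abs{\alpha}\le d}a_\alpha(x)D^\alpha$, $D_j=-i\partial_{x_j}$, be an operator of order
$d\geq1$ on $U$. It is of \emph{principal type} if its principal symbol $p_d$ and the gradient
$\nabla_\xi p_d$ have no common zero in $U\times(\R^n\setminus\{0\})$.
A \emph{weight function} \cite{BMT} is a continuous increasing function
$\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\varphi_\omega=\omega\circ\exp$ is
convex, $\log t=o(\omega(t))$ and
\begin{equation}\tag{$\alpha$}\label{alpha}
\omega(2t)=O(\omega(t)),\qquad t\to\infty.
\end{equation}
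With $\varphi_\omega^*(t)=\sup_{s\ge0}(st-\varphi_\omega(s))$ we put, for $h>0$ and $V\Subset U$,
\[
M^h_k=e^{\varphi^*_\omega(hk)/h},\qquad
\norm[V,\omega,h]{f}=\sup_{x\in V,\ \alpha\in\N_0^n}\frac{\abs{D^\alpha f(x)}}{M^h_{\abs{\alpha}}},
\qquad
\norm[V,\omega,h]{u}^P=\sup_{k\in\N_0}\frac{\norm[L^2(V)]{P^ku}}{M^h_{dk}}.
\]
The Roumieu class $\E^{\{\omega\}}(U)$ consists of the smooth functions $f$ such that for each
$V\Subset U$ we have $\norm[V,\omega,h]{f}<\infty$ for some $h>0$. For the Beurling class
$\E^{(\omega)}(U)$ this is required for all $h>0$. The spaces of vectors $\E^{\{\omega\}}(U;P)$ and
$\E^{(\omega)}(U;P)$ consist of the distributions $u\in\D'(U)$ which satisfy the corresponding
conditions on $\norm[V,\omega,h]{u}^P$.

\begin{Thm}[{F\"urd\"os and Schindl \cite[Theorem 1.1]{FS}}]\label{Main}
Let $P$ be a hypoelliptic operator of principal type whose coefficients are analytic in $U$, and
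let $\omega$ be a weight function such that, for some $H>0$,
\begin{equation}\tag{$\Xi$}\label{Xi}
\omega(t^2)=O(\omega(Ht)),\qquad t\to\infty.
\end{equation}
Then
\[
\E^{\{\omega\}}(U;P)=\E^{\{\omega\}}(U)\qquad\text{and}\qquad
\E^{(\omega)}(U;P)=\E^{(\omega)}(U).
\]
\end{Thm}

\subsection{Preliminaries}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The spaces of test functions and of compactly
supported distributions in an open set $W$ are $\D(W)$ and $\E'(W)$. The Sobolev norms are
$\norm[s]{v}=\norm[L^2(\R^n)]{(1-\Delta)^{s/2}v}$. A norm has the value $+\infty$ on distributions
outside the corresponding space.

Apart from textbook facts we use one result, the classical theorem of Tr\`eves which expresses the
hypothesis on $P$ as a subelliptic estimate.

\begin{Thm}[{Tr\`eves \cite[Theorem II]{Treves2}, \cite{Treves1}}]\label{Treves}
Let $P$ be a hypoelliptic operator of principal type and of order $d$ with analytic coefficients
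in $U$. For every $x_0\in U$ there are an open neighborhood $W\Subset U$ of $x_0$ and $\eps>0$
such that for each $s\in\R$, with some constant $C_s$,
\begin{equation}\label{Sub}
\norm[s+\eps]{v}\le C_s\bigl(\norm[s+1-d]{Pv}+\norm[s]{v}\bigr),\qquad v\in\D(W).
\end{equation}
\end{Thm}

\begin{Rem}\label{Friedrichs}
As usual, \eqref{Sub} extends to all $v\in\E'(W)$, after enlarging $C_s$. Let $J_\theta$ be
convolution with a standard mollifier, so that $J_\theta v\in\D(W)$ for small $\theta>0$.
Friedrichs' lemma \cite[Chapter II, \S7]{Taylor} states that
$\norm[s+1-d]{[P,J_\theta]v}\le C\norm[s]{v}$ uniformly in $\theta$. It remains to apply
\eqref{Sub} to $J_\theta v$ and to let $\theta\to0$, using Fatou's lemma.
\end{Rem}

The proof of Theorem \ref{Main} in \cite{FS}, which is the only one known to us, also starts from
Tr\`eves' theorem; see \cite[Theorem 4.2 and Remark 4.4]{FS}, where our $\eps$ is $1-\delta$.
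That theorem concerns a single application of $P$ in a fixed Sobolev space. To control the
iterates, \cite{FS} invokes in addition the main theorem of Baouendi and M\'etivier
\cite[Theorem 1.2]{BM}, a microlocal estimate for $P^k$ with precise dependence on $k$. The
conclusion is then reached through the wavefront set for weight matrices and a theory of
ultradifferentiable scales.

We replace these steps by a direct argument. Under \eqref{Xi} one can afford to spend $Nk$ powers
of $P$ on $k$ derivatives, and to lose a factor $(2k)^{Nk}$ as well, however large the constant $N$
is. An estimate as rough as this follows by counting terms, and \eqref{Sub} is needed only for
finitely many values of $s\in[-1,0)$.

The idea of iterating a subelliptic estimate in order to dominate derivatives by powers of $P$ is
not new. The closest works are those of Derridj \cite{Derridj} and Tartakoff \cite{Tartakoff} on
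Gevrey vectors of H\"ormander's second order operators; for earlier results on Gevrey vectors of
hypoelliptic operators see Bolley and Camus \cite{BC}. Counting commutators in non-commutative
monomials goes back, in this subject, to Nelson \cite{Nelson}. The properties of $\omega$ which we
need are known in other formulations from \cite[Section 5.1]{FS} and \cite[Appendix A]{JSS}, and we
prove them directly. Our contribution is the observation that a rough estimate suffices for
Theorem \ref{Main}, together with the short proof of that estimate.

\subsection{Outline of the paper}
Section \ref{Classes} contains one lemma on weight functions. In Section \ref{Vectors} we compare
derivatives with iterates, without reference to any weight, and deduce Theorem \ref{Main}.
Section \ref{Misc} comments on the range of the method and is not needed for the proof.

\section{Ultradifferentiable classes}\label{Classes}

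The substitution $t=e^s$ in the definition of $\varphi_\omega^*$ gives
\begin{equation}\label{Sup}
M^h_k=\sup_{t\ge1}\,t^ke^{-\omega(t)/h}.
\end{equation}
In particular $M^h_k$ is increasing in $k$ and in $h$.

\begin{Lem}\label{Weight}
Let $\omega$ be a weight function satisfying \eqref{Xi} and let $N\in\N$. There is $L\ge1$ such
that for every $h>0$, with some constant $C_h$,
\[
(2k)^{Nk}M^h_{Nk}\le C_hM^{Lh}_k,\qquad k\in\N.
\]
\end{Lem}

\begin{proof}
By \eqref{Xi} and \eqref{alpha} we have $\omega(t^2)=O(\omega(t))$. Iterating this, we find for
each $p\ge1$ a constant $L_p\geq 1$ with
\begin{equation}\label{Power}
\omega(t^p)\le L_p(\omega(t)+1),\qquad t\ge1.
\end{equation}
Iterating \eqref{alpha} gives $\omega(t)=O(t^q)$ for some $q\ge1$, hence
$\omega(t)\le L_q(\omega(t^{1/q})+1)=O(t)$. Consequently $e^{\omega(2k)/h}\le C_h(2k)^k$ for
$k\in\N$.

Let $p=2N+1$ and $L=L_p$. Given $t\ge1$, put $\tau=\max\{t,2k\}$. Then
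$\omega(\tau)\le\omega(t)+\omega(2k)$, and so
\[
(2k)^{Nk}t^{Nk}e^{-\omega(t)/h}
\le C_h\tau^{pk}e^{-\omega(\tau)/h}
\le C_he^{1/h}(\tau^p)^ke^{-\omega(\tau^p)/(Lh)}
\le C_he^{1/h}M_k^{Lh}
\]
by \eqref{Power} and \eqref{Sup}. Now take the supremum over $t$.
\end{proof}

\section{Vectors of operators of principal type}\label{Vectors}

Let $P$ be as in Theorem \ref{Main}. We fix $x_0\in U$ and take $W$ and $\eps$ from
Theorem \ref{Treves}. Decreasing $\eps$, we may assume that $\eps=1/m$ with $m\in\N$. We also fix
a function $\chi\in\D(W)$ of Gevrey class $2$ which equals $1$ on an open neighborhood $V$ of
$x_0$, see \cite[Section 1.4]{H1}.

\subsection{Words}
Let $\mathcal F$ be the finite family consisting of $\chi$ and the coefficients $a_\alpha$, and
write $g^{(\gamma)}$ for the function $D^\gamma g$. There is $A\ge1$ such that
$\sup_W\abs{g^{(\gamma)}}\le A^{\abs{\gamma}+1}(\abs{\gamma}!)^2$ for all $g\in\mathcal F$ and
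$\gamma\in\N_0^n$.

\begin{Def}
A \emph{letter} is either one of $D_1,\dots,D_n$, which have \emph{size} $1$, or a function
$g^{(\gamma)}$ with $g\in\mathcal F$ and $\gamma\in\N_0^n$, which has size $\abs{\gamma}+1$.
A \emph{word} is a finite sequence of letters, at least one of which has the form $\chi^{(\gamma)}$.
Its \emph{size} is the sum of the sizes of its letters. Its \emph{order} is the number of its
letters of the form $D_i$.
\end{Def}

A word $B$ acts on $\D'(U)$ as the composition of its letters, the functions acting by
multiplication. The result is supported in $\supp\chi$, so $B$ maps $\D'(U)$ into $\E'(W)$.
We need two observations. First, a function letter of size $p\le\ell$ is bounded on $W$ by
$(A\ell^2)^p$. Hence
\begin{equation}\label{Product}
\sup_W\abs{b}\le(A\ell^2)^\ell
\quad\text{if $b$ is a product of function letters of total size at most $\ell$.}
\end{equation}
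Second, two letters of the same kind commute, while $[D_i,g^{(\gamma)}]=g^{(\gamma+e_i)}$, where
$e_i$ is the $i$-th unit vector. This gives the following rule.
\begin{quote}
\emph{Swapping two adjacent letters changes a word by $0$ or by $\pm B'$, where $B'$ is a word of
the same size whose order is lower by one.}
\end{quote}

Now fix $u\in\D'(U)$. For $s\in\R$, $r\in\N_0$ and $\ell\in\N$ we set
\[
E_s(r,\ell)=\max\bigl\{\norm[s]{BP^ju}:\ 0\le j\le\ell,\
B\text{ a word of order}\le r\text{ and size}\le\ell\bigr\}\in[0,\infty].
\]
This quantity is increasing in $s$, $r$ and $\ell$. The next two lemmas are inequalities in
$[0,\infty]$, so no regularity of $u$ is assumed. Until the end of Subsection \ref{Compare}, $C$
denotes constants which may change from line to line but are independent of $u$, $r$, $\ell$ and $k$.

\begin{Lem}\label{Trade}
We have $E_{s-1}(r+1,\ell)\le\ell\,E_s(r,\ell)$.
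\end{Lem}

\begin{proof}
It suffices to consider a word $B$ of order exactly $r+1$ and size at most $\ell$. It has at most
$\ell$ letters, so fewer than $\ell$ swaps move one of its letters $D_i$ to the left end. Thus
\[
B=D_iB_0\pm B_1\pm\dots\pm B_q,\qquad q\le\ell-1,
\]
where $B_0,\dots,B_q$ are words of order $r$ and size at most $\ell$. The claim follows because
$\norm[s-1]{D_iv}\le\norm[s]{v}$ and $\norm[s-1]{v}\le\norm[s]{v}$.
\end{proof}

\begin{Lem}\label{Gain}
For each $s\in\R$ there is $C>0$ such that $E_{s+\eps}(r,\ell)\le C\ell^dE_s(r,\ell+d+1)$.
\end{Lem}

\begin{proof}
Put $\ell'=\ell+d+1$. Let $v=BP^ju$, where $j\le\ell$ and $B$ is a word of order at most $r$ and
size at most $\ell$. For $\abs{\alpha}\le d$ the word $a_\alpha D^\alpha B$ has order at most $r+d$
and size at most $\ell'$, and at most $(d+1)\ell$ swaps turn it into $Ba_\alpha D^\alpha$.
Summing over $\alpha$ we obtain
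\[
Pv=BP^{j+1}u+\sum_\nu\pm B_\nu P^ju,
\]
with at most $C\ell$ terms. Every word on the right has order at most $r+d-1$ and size at most
$\ell'$. Therefore, applying Lemma \ref{Trade} $d-1$ times,
\[
\norm[s+1-d]{Pv}\le C\ell\,E_{s+1-d}(r+d-1,\ell')\le C\ell^dE_s(r,\ell').
\]
Also $\norm[s]{v}\le E_s(r,\ell')$. Since $v\in\E'(W)$, the lemma follows from \eqref{Sub} and
Remark \ref{Friedrichs}.
\end{proof}

\subsection{Derivatives and iterates}\label{Compare}

\begin{Prop}\label{Rough}
There is $N\in\N$ with the following properties.
\begin{enumerate}
\item If $u\in\D'(U)$ and $P^ju\in L^2(W)$ for all $j\in\N_0$, then $u$ is smooth in $V$ and
\[
\max_{\abs{\alpha}\le k}\sup_V\abs{D^\alpha u}\le(2k)^{Nk}\max_{j\le Nk}\norm[L^2(W)]{P^ju},
\qquad k\in\N.
\]
\item If $u$ is smooth in $U$, then
\[
\norm[L^2(V)]{P^ku}\le(2k)^{Nk}\max_{\abs{\alpha}\le dk}\sup_W\abs{D^\alpha u},\qquad k\in\N.
\]
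\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $c=m(d+1)$. We apply Lemma \ref{Gain} with $s=-\frac1m,-\frac2m,\dots,-1$ and then
Lemma \ref{Trade} with $s=0$. Since $dm+1\le c$, this gives
\[
E_0(r+1,\ell)\le C\ell^{dm}E_{-1}(r+1,\ell+c)\le C\ell^{c}E_0(r,\ell+c).
\]
For $\abs{\beta}\le r$ the operator $u\mapsto D^\beta(\chi u)$ is a word of order at most $r$ and
size at most $r+1$. We use the last inequality $r$ times, and then estimate the words of order
zero by \eqref{Product}. With $\ell=r+1+cr$ the result is
\[
\max_{\abs{\beta}\le r}\norm[0]{D^\beta(\chi u)}\le E_0(r,r+1)
\le(C\ell^c)^rE_0(0,\ell)
\le(C\ell^c)^r(A\ell^2)^\ell\max_{j\le\ell}\norm[L^2(W)]{P^ju}.
\]
The right-hand side is finite for every $r$, so $\chi u$ is smooth. Now take $r=k+n$. By Sobolev's
inequality, $\max_{\abs{\alpha}\le k}\sup_V\abs{D^\alpha u}$ is at most $C$ times the left-hand
side. As $r\le\ell\le Ck$, the estimate in (1) holds for all large $N$.

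(2) The function $P^ku$ is a sum of at most $C^k$ terms
$a_{\alpha_1}D^{\alpha_1}\cdots a_{\alpha_k}D^{\alpha_k}u$. In such a term each of at most $dk$
differentiations falls on one of at most $k+1$ factors. Hence $P^ku$ is a sum of at most
$C^k(k+1)^{dk}$ terms $b\,D^\alpha u$, where $\abs{\alpha}\le dk$ and $b$ is a product of function
letters of total size at most $(d+1)k$. Since $V$ is bounded, \eqref{Product} gives (2) for all
large $N$.
\end{proof}

\subsection{The Theorem of Iterates}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $x_0$, $V$, $W$ and $N$ be as above, and let $L$ be the constant of Lemma \ref{Weight} for the
integer $dN$. None of these depends on $h>0$.

If $\norm[W,\omega,h]{u}^P<\infty$, then by Proposition \ref{Rough}(1) and Lemma \ref{Weight} the
distribution $u$ is smooth in $V$ and
\[
\max_{\abs{\alpha}\le k}\sup_V\abs{D^\alpha u}
\le(2k)^{Nk}M^h_{dNk}\norm[W,\omega,h]{u}^P
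\le C_hM^{Lh}_k\norm[W,\omega,h]{u}^P,\qquad k\in\N.
\]
Thus $\norm[V,\omega,Lh]{u}<\infty$. Conversely, if $u$ is smooth and
$\norm[W,\omega,h]{u}<\infty$, then $u\in L^2(V)$, and Proposition \ref{Rough}(2) and
Lemma \ref{Weight} give
\[
\norm[L^2(V)]{P^ku}\le(2k)^{Nk}M^h_{dk}\norm[W,\omega,h]{u}
\le C_hM^{Lh}_{k}\norm[W,\omega,h]{u},\qquad k\in\N.
\]
Since $M^{Lh}_k\le M^{Lh}_{dk}$, we get $\norm[V,\omega,Lh]{u}^P<\infty$.

Given $V_0\Subset U$, cover $\overline{V_0}$ by finitely many such neighborhoods $V_1,\dots,V_q$,
with corresponding sets $W_i$ and constants $L_i$. We have shown that if one of the two norms is
finite on each $W_i$ with a parameter $h_i$, then the other is finite on $V_0$ with the parameter
$\max_iL_ih_i$. This proves both inclusions in the Roumieu case. In the Beurling case we reach any
prescribed $h>0$ by choosing $h_i=h/L_i$.
\end{proof}

\section{Miscellanea}\label{Misc}

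\subsection{Systems of vector fields}
Let $X_1,\dots,X_q$ be real vector fields with analytic coefficients whose iterated brackets span
the tangent space at every point of $U$. Locally they satisfy H\"ormander's estimate
\[
\norm[s+\eps]{v}\le C_s\Bigl(\sum_{i=1}^q\norm[s]{X_iv}+\norm[s]{v}\Bigr),\qquad s\in\R,
\]
for some $\eps>0$; see \cite{H67} and \cite[Section 22.2]{H3}. This is the analogue of \eqref{Sub}
with $d=1$. Let $\mathcal F$ contain the coefficients of all the $X_i$, replace $P^j$ throughout by
all products $X_{i_1}\cdots X_{i_j}$, and in Lemma \ref{Gain} commute each $X_i$ with $B$. Nothing
else changes in Section \ref{Vectors}. Hence the conclusion of Theorem \ref{Main} holds for the
vectors of this system. In \cite[Corollary 6.2]{FS} this is obtained under the further assumption
that the fields generate a stratified nilpotent Lie algebra.

\subsection{Smaller classes}
Besides Theorem \ref{Main}, the paper \cite{FS} contains results on the precise loss of regularity
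in a scale, and on classes given by weight matrices, some of which are quasianalytic. These
separate results are not reproved here. We do not keep track of the size of $N$, and
quasianalytic classes cannot absorb the factor $(2k)^{Nk}$. For such questions
Proposition \ref{Rough} does not replace the estimate of \cite{BM}.

\end{document}
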